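\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\bo}[1]{\mathbf{#1}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\dd}{\mathrm{d}}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{propo}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Limiting genealogies of critical MBGW trees]{Limiting sample genealogies of critical multitype Bienaym\'e--Galton--Watson trees: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $k$ individuals sampled at time $T$ from a critical continuous-time multitype Bienaym\'e--Galton--Watson (MBGW) process with finite second moments. Angtuncio Hern\'andez, Harris and Pardo found the limit, as $T\to\infty$, of the joint law of the splitting times, the tree topology, and the types and offspring at the splitting events. They also showed that three different sampling schemes have the same limit.

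We give a short proof of their theorem from the branching property and the classical Kolmogorov and Yaglom limits. It uses neither spines nor changes of measure, and one argument covers every scheme that distinguishes individuals only by their types. The densities converge pointwise and the laws converge in total variation. The same argument gives the finite-dimensional limits of the types along all ancestral lines.
\end{abstract}

\maketitle

\section{Introduction and main results}

Multitype Bienaym\'e--Galton--Watson (MBGW) processes describe populations in which the lifetime and the offspring of an individual depend on its type. When the types communicate, the mean growth is governed by a single eigenvalue. In the critical case, the chance of survival and the composition of a surviving population obey limit theorems of Kolmogorov and Yaglom type; see \cite{AN,Sew}. This paper is about deducing the ancestry of a finite sample from these theorems.

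Let $d\ge1$ and $[d]=\{1,\dots,d\}$. An individual of type $i\in[d]$ lives for an exponential time of rate $\alpha_i>0$. It is then replaced by $L^{(m)}$ children of type $m$ for each $m\in[d]$, where the vector $\bo L\in\mathbb Z_+^d$ has law $p_i$. Different individuals behave independently. The vector $\bo Z_t=(Z_t^{(1)},\dots,Z_t^{(d)})$ counts the individuals of each type alive at time $t$. We write $\p_i$ and $\p_{\bo z}$ for the law of the process, with its genealogy, started from one individual of type $i$ and from $\bo z\in\mathbb Z_+^d$, respectively. The notation $u\preceq v$ means that $v$ is $u$ or a descendant of $u$.

Let $\bo M=(\E_i[L^{(j)}])_{i,j\in[d]}$ be the mean matrix. The process is \emph{simple} if every individual has exactly one child. We assume throughout that
\begin{equation}\label{H}\tag{\textbf{H}}
\text{$\bo M$ is finite and irreducible, and $\bo Z$ is not simple.}
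\end{equation}
In particular there is no explosion. We denote the unit vectors by $\bo e_m$ and read inequalities between vectors coordinatewise. For $\bo z,\bo g\in\mathbb Z_+^d$ and $\bm\xi\in\mathbb R_+^d$ we put
\[
|\bo z|=\sum_{m}z^{(m)},\qquad \bm\xi^{\bo g}=\prod_m\xi_m^{g^{(m)}},\qquad
\bo z^{\fl{\bo g}}=\prod_m z^{(m)}\big(z^{(m)}-1\big)\cdots\big(z^{(m)}-g^{(m)}+1\big).
\]

Our aim is to give a simpler proof of the main limit theorem of Angtuncio Hern\'andez, Harris and Pardo \cite[Theorem 4]{AHP}. Fix $k\ge2$ and the type $r$ of the initial ancestor. For $\bo c\in[d]^k$, let $\bo D_{\bo c}=\bo e_{c_1}+\dots+\bo e_{c_k}$. In \cite{AHP}, an ordered sample $(\varsigma_1,\dots,\varsigma_k)$ of distinct individuals alive at time $T$ is drawn in one of three ways.
\begin{itemize}
\item[(i)] \textbf{Uniform sampling.} Given $|\bo Z_T|\ge k$, all $k$-tuples are equally likely.
\item[(ii)] \textbf{Sampling with prescribed types.} For a fixed $\bo c\in[d]^k$, and given $\bo Z_T\ge\bo D_{\bo c}$, the sample is uniform among the $k$-tuples with types $\bo c$.
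\item[(iii)] \textbf{Sampling with weights.} For a fixed nonzero $\bm\lambda\in\mathbb R_+^d$, a $k$-tuple with types $\bo c$ is chosen with probability proportional to $\bm\lambda^{\bo D_{\bo c}}$. One conditions on some tuple having positive weight, which is the event $|\bo Z_T|\ge k$ when all the weights are positive.
\end{itemize}

We treat these together. A \emph{type-based scheme} consists of a set $S\subseteq\mathbb Z_+^d\setminus\{\bo 0\}$ containing every $\bo z\ge(k,\dots,k)$ and, for each $\bo z\in S$, a probability $q(\cdot\mid\bo z)$ on $\{\bo c\in[d]^k:\bo D_{\bo c}\le\bo z\}$. The tree is conditioned on $\bo Z_T\in S$. Given the tree, we draw $\bo c$ from $q(\cdot\mid\bo Z_T)$, and then choose the sample uniformly among the $\bo Z_T^{\fl{\bo D_{\bo c}}}$ tuples with types $\bo c$. We write $\p^{(k)}_{T,r}$ for the resulting law, whenever $\p_r(\bo Z_T\in S)>0$. In scheme (ii), $q$ is a point mass. In scheme (iii), $q(\bo c\mid\bo z)$ is proportional to $\bm\lambda^{\bo D_{\bo c}}\bo z^{\fl{\bo D_{\bo c}}}$, and scheme (i) is the case of equal weights.

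We describe the ancestry of the sample in the terms of \cite{AHP}. For $t\le T$, let $\pi_t$ be the partition of $[k]$ in which $j$ and $j'$ share a block when $\varsigma_j$ and $\varsigma_{j'}$ have the same ancestor at time $t$. Each block is \emph{coloured} by the type of this ancestor. The partition passes from one block to $k$ singletons through splits at times $\tau_1<\dots<\tau_M$. At time $\tau_h$, an individual of type $C_h$ dies and leaves an offspring vector $\bo L_h$. Its block is replaced by a family $\mathcal P_h$ of at least two blocks, coloured by the types of the children that carry them. We call
\[
\mathcal H=(\mathcal P_h,\bo L_h,C_h)_{h\le M}
\]
the \emph{history} of the sample, and put $\bm\tau=(\tau_1,\dots,\tau_M)$.

For a possible value $H=(P_h,\bm\ell_h,i_h)_{h\le n}$ of $\mathcal H$, let $\bo g_h\le\bm\ell_h$ count the blocks of $P_h$ of each colour. The history is \emph{binary} if $|\bo g_h|=2$ for all $h$, or equivalently if $n=k-1$. Proposition \ref{prop:exact} below shows that there is a continuous function $f_T(H,\cdot)$ on $\Sigma_n=\{0<t_1<\dots<t_n<1\}$ such that
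\[
\p^{(k)}_{T,r}\big(\mathcal H=H,\ \bm\tau/T\in\dd\bo t\big)=f_T(H,\bo t)\,\dd\bo t .
\]
The event on the left is denoted by $\Delta_T(n)$ in \cite{AHP}.

We now turn to the critical regime. Put $\bo C=\mathrm{diag}(\bm\alpha)(\bo M-\bo I)$, so that $\E_m[Z_t^{(i)}]=(e^{t\bo C})_{mi}$, and assume that
\begin{equation}\label{H1}\tag{\textbf{H1}}
\text{\eqref{H} holds, the dominant eigenvalue of $\bo C$ is $0$, and $\E_i[|\bo L|^2]<\infty$ for all $i$.}
\end{equation}
Let $\bm\xi$ and $\bm\eta$ be the positive right and left null vectors of $\bo C$, normalised by $\sum_m\xi_m=\bm\eta\cdot\bm\xi=1$. Define
\begin{equation}\label{eq:w}
w(\bm\ell)=\sum_{m,m'\in[d]}\bm\ell^{\fl{\bo e_m+\bo e_{m'}}}\xi_m\xi_{m'},\qquad
\zeta_i=\alpha_i\eta_i\E_i[w(\bo L)],\qquad \zeta=\sum_{i\in[d]}\zeta_i .
\end{equation}
Then $0<\zeta<\infty$, and we measure populations in units of $a_T=\zeta T/2$. The only limit theorems on branching processes that we use are the following classical ones, which \cite{AHP} also takes as known.

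\begin{propo}\label{prop:classical}
Assume \eqref{H1} and let $m,i\in[d]$. As $T\to\infty$,
\begin{itemize}
\item[(a)] $\E_m[Z_T^{(i)}]\to\xi_m\eta_i$;
\item[(b)] $a_T\,\p_m(\bo Z_T\ne\bo 0)\to\xi_m$;
\item[(c)] under $\p_m(\,\cdot\mid\bo Z_T\ne\bo 0)$, the vector $\bo Z_T/a_T$ converges in law to $\gamma\bm\eta$, where $\gamma$ is exponential with mean one.
\end{itemize}
\end{propo}

Part (a) is the Perron--Frobenius theorem for $e^{T\bo C}$. For (b) and (c), see Sewastjanow \cite[Chapter 6]{Sew}, and also P\'enisson \cite[Section 2.3]{Pen}.

For $|\bo g|=2$, set
\[
\kappa(i,\bm\ell,\bo g)=\frac{\alpha_i\eta_i\,p_i(\bm\ell)\,\bm\ell^{\fl{\bo g}}\bm\xi^{\bo g}}{\zeta}
=\frac{\zeta_i}{\zeta}\cdot\frac{p_i(\bm\ell)w(\bm\ell)}{\E_i[w(\bo L)]}\cdot\frac{\bm\ell^{\fl{\bo g}}\bm\xi^{\bo g}}{w(\bm\ell)} .
\]
The second expression, valid when its denominators are nonzero, is the form used in \cite{AHP}.

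\begin{teo}\label{thm:main}
Assume \eqref{H1} and consider any type-based scheme. For every binary history $H$ and every $\bo t\in\Sigma_{k-1}$, as $T\to\infty$, the density $f_T(H,\bo t)$ converges to
\begin{equation}\label{eq:limit}
f(H,\bo t)=\left(\prod_{h=1}^{k-1}\kappa(i_h,\bm\ell_h,\bo g_h)\right)
\frac{2^{k-1}}{(k-1)!}\int_0^\infty\frac{y^{k-1}}{(1+y)^2}\prod_{h=1}^{k-1}\frac{1}{(1+(1-t_h)y)^2}\,\dd y .
\end{equation}
Moreover, $f$ is a probability density on $\{\text{binary histories}\}\times\Sigma_{k-1}$, and the law of $(\mathcal H,\bm\tau/T)$ under $\p^{(k)}_{T,r}$ converges to it in total variation. In particular, the probability that $M=k-1$ and all splits are binary tends to one.
\end{teo}

Taking the schemes (i), (ii) and (iii) gives all the assertions of \cite[Theorem 4]{AHP}. The product form of \eqref{eq:limit} shows that the limit has three independent components. The ranked tree is uniform, as in Kingman's coalescent. The splitting times have the single-type law of Harris, Johnston and Roberts \cite{HJR}. The parental type, the offspring vector and the colours of the two new blocks are drawn from $\kappa$, independently at each split.

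The proof also determines the colours between the splits.

\begin{teo}\label{thm:colours}
In the setting of Theorem \ref{thm:main}, fix $0<\rho_1<\dots<\rho_\nu<1$. Record, together with $(\mathcal H,\bm\tau/T)$, the colour of every block of each of $\pi_{\rho_1T},\dots,\pi_{\rho_\nu T}$. The law of this record converges in total variation. In the limit, given the history and the splitting times, the recorded colours are independent with common law $(\eta_m\xi_m)_{m\in[d]}$. In particular, for $m_1,\dots,m_\nu\in[d]$,
\begin{multline}\label{eq:colours}
\lim_{T\to\infty}\p^{(k)}_{T,r}\big(\tau_1>\rho_\nu T,\ [k]\text{ has colour $m_l$ at time $\rho_lT$ for all $l$}\big)\\
=\left(\prod_{l=1}^{\nu}\eta_{m_l}\xi_{m_l}\right)\int_0^1\Big(\frac{1-\rho_\nu}{1-\rho_\nu x}\Big)^{k-1}kx^{k-1}\,\dd x .
\end{multline}
\end{teo}

For uniform sampling, \eqref{eq:colours} is the main assertion of \cite[Theorem 5]{AHP}. Theorem \ref{thm:colours} also gives convergence of the finite-dimensional distributions of the whole coloured process $(\pi_{\rho T})_{0<\rho<1}$. Convergence of this process is expected, but not proved, in \cite{AHP}.

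The idea of the proof is to stop following an ancestral line as soon as it has separated from the others. Instead of counting $k$-tuples of individuals alive at time $T$, we count ways of placing the $k-1$ splits in the tree. Each placement singles out $k$ disjoint families, and the sampling scheme enters only through the probability that the $j$th sampled individual falls in the $j$th family for every $j$. This probability is at most one, so no moments of order $k$ arise and no discounting is needed. Its limit does not depend on the scheme, because all large families have asymptotically the same type proportions. What remains is to apply Proposition \ref{prop:classical} on each of the $2k-1$ branches and to evaluate a telescoping product.

Section \ref{sec:fixed} computes $f_T$. Section \ref{sec:proofs} treats a single branch and then proves the two theorems.

\subsection{Related literature}

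For one type, the limiting genealogy of a uniform $k$-sample is due to Harris, Johnston and Roberts \cite{HJR}; see also Johnston \cite{Joh} and Lambert \cite{Lam}. Writing a negative power of the population size as an integral of exponentials is standard in this literature, and it underlies the Poissonization method of Johnston and Lambert \cite{JL} for multitype samples. We use this device once, after passing to the limit.

The multitype limit \eqref{eq:limit} was found in \cite{AHP}. The proof there starts from the $k$-spine construction of the companion paper \cite{APH}. It introduces a size-biased and discounted measure for each scheme, finds the limit under each of these measures, and then removes the bias by a separate interchange of limit and integral in each case. We use none of these steps and no result proved in \cite{AHP,APH}.

Two earlier ideas are behind our argument. The first is to express a coalescence probability as the mean of a bounded ratio of family sizes and then apply Yaglom's theorem. For the most recent common ancestor this was done by Athreya \cite{Ath} and, with several types, by Hong \cite{Hon}; see also the earlier work of Durrett \cite{Dur} and O'Connell \cite{OC}. The second is to decompose sums over tuples of individuals at their branch points, as in the many-to-few formulas of Harris and Roberts \cite{HR}, Harris et al.\ \cite{HHKP} and Foutel-Rodier and Schertzer \cite{FS}. Proposition \ref{prop:exact} is an elementary formula of this kind, and for uniform sampling it computes the same density as the main result of \cite{APH}. Our contribution is to arrange the second idea so that the first applies to the full density and to all schemes at once.

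Horton and Powell \cite{HP} prove convergence of the entire tree to the Brownian continuum random tree for general critical branching Markov processes with finite variance. Their theorem concerns the metric measure structure, and does not record the offspring at the branch points. The types along a single ancestral line in the critical case are studied by Baake et al.\ \cite{BCMW}.

\section{Sampling schemes and embedded histories}\label{sec:fixed}

\subsection{Sampling from disjoint families}

Fix a type-based scheme. For vectors in $\mathbb Z_+^d$ with $\bo x_1+\dots+\bo x_k\le\bo z$, define
\[
\Phi(\bo x_1,\dots,\bo x_k;\bo z)=\sum_{\bo c:\,\bo D_{\bo c}\le\bo z}q(\bo c\mid\bo z)\,\frac{x_1^{(c_1)}\cdots x_k^{(c_k)}}{\bo z^{\fl{\bo D_{\bo c}}}}\qquad\text{if }\bo z\in S,
\]
and $\Phi=0$ if $\bo z\notin S$. The next lemma contains all that we need to know about the scheme.

\begin{lemma}\label{lem:scheme}
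\begin{itemize}
\item[(a)] Suppose that a population with type vector $\bo z\in S$ contains disjoint subsets with type vectors $\bo x_1,\dots,\bo x_k$. Then $\Phi(\bo x_1,\dots,\bo x_k;\bo z)$ is the probability that $\varsigma_j$ lies in the $j$th subset for every $j$. In particular, $0\le\Phi\le1$.
\item[(b)] Assume \eqref{H1}. If the arguments vary with $T$ so that $\bo x_j/a_T\to x_j\bm\eta$ for all $j$ and $\bo z/a_T\to z\bm\eta$ with $z>0$, then $\Phi\to x_1\cdots x_k/z^k$.
\item[(c)] Assume \eqref{H1}. Then $a_T\,\p_r(\bo Z_T\in S)\to\xi_r$.
\end{itemize}
\end{lemma}

\begin{proof}
Of the $\bo z^{\fl{\bo D_{\bo c}}}$ tuples with types $\bo c$, exactly $\prod_jx_j^{(c_j)}$ have their $j$th member in the $j$th subset for every $j$. This gives (a).

In (b), every coordinate of $\bo z$ tends to infinity, so eventually $\bo z\in S$. Then $\Phi$ is a convex combination of $d^k$ ratios, each of which converges to $\prod_j\big(x_j\eta_{c_j}/(z\eta_{c_j})\big)=x_1\cdots x_k/z^k$.

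For (c), note that $\{\bo Z_T\ge(k,\dots,k)\}\subseteq\{\bo Z_T\in S\}\subseteq\{\bo Z_T\ne\bo 0\}$, and apply Proposition \ref{prop:classical}(b) and (c).
\end{proof}

\subsection{Joint law of the splitting events at a fixed time}

Fix a history $H=(P_h,\bm\ell_h,i_h)_{h\le n}$. Its \emph{blocks} are $[k]$ and the members of $P_1,\dots,P_n$. They consist of the $k$ singletons and the sets $B_1=[k],B_2,\dots,B_n$, where $B_h$ is the block divided at the $h$th split. Let $m_B$ be the colour of the block $B$ when it is created, with $m_{[k]}=r$. Given $\bo t$, each block has a \emph{lifespan} $[s_B,t_B]$, defined by
\[
s_{[k]}=0,\qquad s_B=t_h\ \text{ for }B\in P_h,\qquad t_{B_h}=t_h,\qquad t_{\{j\}}=1 .
\]
To the blocks we attach independent pairs $(\bo W_B,\bo Y_B)$ of random vectors, as follows.
\begin{itemize}
\item $\bo W_B$ has the law of $\bo Z_{(t_B-s_B)T}$ under $\p_{m_B}$.
\item If $B$ is a singleton, then $\bo Y_B=\bo W_B$.
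\item If $B=B_h$, then given $\bo W_B$, the vector $\bo Y_B$ has the law of $\bo Z_{(1-t_h)T}$ started from $(\bo W_B-\bo e_{i_h})^++\bm\ell_h-\bo g_h$.
\end{itemize}
Thus $\bo W_B$ represents the population grown during the lifespan of $B$, and $\bo Y_B$ its descendants at time $T$, apart from those passed on to smaller blocks. Put
\[
\Phi_H=\Phi\Big(\bo Y_{\{1\}},\dots,\bo Y_{\{k\}};\sum_B\bo Y_B\Big).
\]

\begin{propo}\label{prop:exact}
Assume \eqref{H}. On the event $\{\mathcal H=H\}$, the vector $\bm\tau/T$ has the continuous density
\begin{equation}\label{eq:exact}
f_T(H,\bo t)=\frac{1}{\p_r(\bo Z_T\in S)}\left(\prod_{h=1}^nT\alpha_{i_h}p_{i_h}(\bm\ell_h)\bm\ell_h^{\fl{\bo g_h}}\right)
\E\left[\Phi_H\prod_{h=1}^nW_{B_h}^{(i_h)}\right],\qquad\bo t\in\Sigma_n .
\end{equation}
\end{propo}

\begin{proof}
An \emph{embedding} of $H$ in the family tree is a choice of individuals $u_B$, one for each block, and $v_1,\dots,v_n$, such that $u_{[k]}$ is the root and, for each $h$:
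\begin{itemize}
\item $u_{B_h}\preceq v_h$, and $v_h$ has type $i_h$, has offspring vector $\bm\ell_h$ and dies at a time $\sigma_hT<T$;
\item the individuals $u_A$, $A\in P_h$, are distinct children of $v_h$, and $u_A$ has type $m_A$.
\end{itemize}
Given an embedding, assign each individual $v$ alive at time $T$ to the smallest block $B$ with $u_B\preceq v$. Let $\widetilde{\bo Y}_B$ be the type vector of the individuals assigned to $B$, so that $\sum_B\widetilde{\bo Y}_B=\bo Z_T$.

The sample has history $H$ exactly when there is an embedding with $\bm\sigma\in\Sigma_n$ and $u_{\{j\}}\preceq\varsigma_j$ for all $j$. This embedding is unique, since $v_h$ must be the most recent common ancestor of $(\varsigma_j)_{j\in B_h}$, and it satisfies $\bm\sigma=\bm\tau/T$. By Lemma \ref{lem:scheme}(a), for every Borel set $\Gamma\subseteq\Sigma_n$,
\begin{equation}\label{eq:count}
\p_r(\bo Z_T\in S)\,\p^{(k)}_{T,r}(\mathcal H=H,\ \bm\tau/T\in\Gamma)
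=\E_r\Big[\sum_{\text{embeddings}}\bo 1_\Gamma(\bm\sigma)\,\Phi\big(\widetilde{\bo Y}_{\{1\}},\dots,\widetilde{\bo Y}_{\{k\}};\bo Z_T\big)\Big].
\end{equation}
Hence \eqref{eq:exact} will follow once we show that, for measurable $G\ge0$,
\begin{equation}\label{eq:mean}
\E_r\Big[\sum_{\text{embeddings}}G\big(\bm\sigma,(\widetilde{\bo Y}_B)_B\big)\Big]
=\int\E\Big[G\big(\bo t,(\bo Y_B)_B\big)\prod_{h=1}^nW_{B_h}^{(i_h)}\Big]\prod_{h=1}^nT\alpha_{i_h}p_{i_h}(\bm\ell_h)\bm\ell_h^{\fl{\bo g_h}}\,\dd t_h .
\end{equation}
The integral is over all $\bo t$ with $s_B<t_B$ for every $B$; no order is imposed on splits of disjoint blocks. The right-hand side defines a finite measure, so it is enough to take for $G$ a product of functions of the separate variables.

We prove \eqref{eq:mean} by induction on $n$, allowing any set of labels and letting the root be born at any time $sT<T$, with $s_{[k]}=s$. For $n=0$ there is one block and one embedding, and the identity is the definition of $\bo Y_B$. For $n\ge1$, we first choose $v_1$. When the population is in state $\bo z$, deaths of type $i_1$ with offspring $\bm\ell_1$ occur at rate $z^{(i_1)}\alpha_{i_1}p_{i_1}(\bm\ell_1)$. The compensation formula therefore gives, for $F\ge0$,
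\[
\E\Big[\sum_{v_1}F(\sigma_1,\bo Z_{\sigma_1T-})\Big]
=\int_s^1\E\big[W_{[k]}^{(i_1)}F(t_1,\bo W_{[k]})\big]\,T\alpha_{i_1}p_{i_1}(\bm\ell_1)\,\dd t_1 .
\]
The children $u_A$, $A\in P_1$, can then be chosen in $\bm\ell_1^{\fl{\bo g_1}}$ ways.

By the branching property, applied at each of the successive death times, the individuals alive just after the death of $v_1$ start independent trees. Those other than the $u_A$ have type vector $\bo Z_{\sigma_1T-}-\bo e_{i_1}+\bm\ell_1-\bo g_1$, and they produce exactly the individuals assigned to $[k]$. So $\widetilde{\bo Y}_{[k]}$ has the conditional law prescribed for $\bo Y_{[k]}$. To complete the embedding, we must embed the part of $H$ inside $A$ in the tree of $u_A$, separately for each $A\in P_1$. These trees are independent, so the corresponding expected sums multiply. Applying the induction hypothesis to each of them gives \eqref{eq:mean}.

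Finally, weight the law of $(\bo W_B,\bo Y_B)_B$ by $\prod_hW_{B_h}^{(i_h)}$. The point masses of this measure are continuous in $\bo t$, being built from transition probabilities of $\bo Z$. So is its total mass, which is a product of entries of the matrices $e^{(t_B-s_B)T\bo C}$. By Scheff\'e's lemma the measure is continuous in total variation. As $\Phi$ is bounded, \eqref{eq:exact} is continuous in $\bo t$.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

From now on we assume \eqref{H1}. Limits are taken along an arbitrary sequence $T\to\infty$, so that Skorokhod's representation theorem is available. For $y\ge0$ we write
\[
\psi_y(t)=1+(1-t)y .
\]

\subsection{Asymptotic formulas for a single branch}

\begin{lemma}\label{lem:branch}
Let $0\le s<t\le1$ and $m\in[d]$, and let $\bo W$ have the law of $\bo Z_{(t-s)T}$ under $\p_m(\,\cdot\mid\bo Z_{(t-s)T}\ne\bo 0)$. If $t=1$, let $\bo Y=\bo W$. If $t<1$, let $\bo Y$, given $\bo W$, have the law of $\bo Z_{(1-t)T}$ started from a vector that depends on $\bo W$ and differs from it by a bounded amount. Then
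\[
(\bo W,\bo Y)/a_T\to(W\bm\eta,Y\bm\eta)\ \text{ in law},\qquad \E[\bo W]/a_T\to\E[W]\,\bm\eta ,
\]
where $W$ is exponential with mean $t-s$, the variable $Y$ is nonnegative and equals $W$ if $t=1$, and
\begin{equation}\label{eq:branch}
\E\big[We^{-yY}\big]=(t-s)\,\frac{\psi_y(t)^2}{\psi_y(s)^2},\qquad y\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Since $a_{(t-s)T}=(t-s)a_T$, Proposition \ref{prop:classical}(c) gives $\bo W/a_T\to W\bm\eta$ in law, and parts (a) and (b) give the convergence of the mean.

If $t=1$, put $Y=W$. Otherwise let $Y$, given $W$, be the sum of a Poisson number, with mean $W/(1-t)$, of independent exponential variables with mean $1-t$. In both cases
\begin{equation}\label{eq:cond}
\E[e^{-yY}\mid W]=e^{-yW/\psi_y(t)} .
\end{equation}
Therefore $\E[We^{-yY}]=(t-s)\big(1+(t-s)y/\psi_y(t)\big)^{-2}$. This is \eqref{eq:branch}, because $\psi_y(t)+(t-s)y=\psi_y(s)$.

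It remains to prove the joint convergence when $t<1$. Let $\bm\theta\in\mathbb R_+^d$ and $y=\bm\theta\cdot\bm\eta$. Conditioning on survival and using Proposition \ref{prop:classical}(b) and (c), we get for each type $i$
\[
a_T\Big(1-\E_i\big[e^{-\bm\theta\cdot\bo Z_{(1-t)T}/a_T}\big]\Big)\longrightarrow\frac{\xi_i}{1-t}\Big(1-\frac1{\psi_y(t)}\Big)=\frac{\xi_i\,y}{\psi_y(t)} .
\]
We may assume that $\bo W/a_T\to W\bm\eta$ almost surely. The branching property and $\bm\eta\cdot\bm\xi=1$ then give
\[
\E\big[e^{-\bm\theta\cdot\bo Y/a_T}\mid\bo W\big]=\prod_{i\in[d]}\Big(1-\frac{\xi_iy/\psi_y(t)+o(1)}{a_T}\Big)^{W^{(i)}+O(1)}\longrightarrow e^{-yW/\psi_y(t)} .
\]
Multiply by $e^{-\bm\theta'\cdot\bo W/a_T}$, where $\bm\theta'\in\mathbb R_+^d$, and take expectations. By bounded convergence and \eqref{eq:cond}, the Laplace transform of $(\bo W,\bo Y)/a_T$ converges to that of $(W\bm\eta,Y\bm\eta)$.
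\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\emph{Step 1: convergence of the density.} Fix a binary history $H$ and $\bo t\in\Sigma_{k-1}$. There are $2k-1$ blocks, and the variable inside the expectation in \eqref{eq:exact} vanishes unless $\bo W_B\ne\bo 0$ for all of them. Let $\E^*$ denote expectation conditional on this event. Under the conditioning the pairs $(\bo W_B,\bo Y_B)$ are still independent, and each is as in Lemma \ref{lem:branch}. Since $T=2a_T/\zeta$, we can rewrite \eqref{eq:exact} as
\begin{equation}\label{eq:three}
f_T(H,\bo t)=\left(\prod_{h=1}^{k-1}\frac2\zeta\,\alpha_{i_h}p_{i_h}(\bm\ell_h)\bm\ell_h^{\fl{\bo g_h}}\right)
\frac{\prod_Ba_T\,\p(\bo W_B\ne\bo 0)}{a_T\,\p_r(\bo Z_T\in S)}\;
\E^*\left[\Phi_H\prod_{h=1}^{k-1}\frac{W_{B_h}^{(i_h)}}{a_T}\right].
\end{equation}
By Proposition \ref{prop:classical}(b) and Lemma \ref{lem:scheme}(c), the middle factor converges to
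\begin{equation}\label{eq:middle}
\frac1{\xi_r}\prod_B\frac{\xi_{m_B}}{t_B-s_B}=\prod_{h=1}^{k-1}\bm\xi^{\bo g_h}\prod_B\frac1{t_B-s_B}.
\end{equation}

For the last factor, Lemma \ref{lem:branch} allows us to assume that $(\bo W_B,\bo Y_B)/a_T\to(W_B\bm\eta,Y_B\bm\eta)$ almost surely for every $B$, with independent limiting pairs. Put $R=\sum_BY_B$, so that $R\ge W_{\{1\}}>0$. Lemma \ref{lem:scheme}(b) gives
\[
\Phi_H\to R^{-k}\prod_{j=1}^kW_{\{j\}}\qquad\text{almost surely.}
\]
The nonnegative variable $\prod_h\big(W_{B_h}^{(i_h)}/a_T\big)$ converges almost surely to $\prod_h\eta_{i_h}W_{B_h}$. By independence and Lemma \ref{lem:branch}, its mean converges to the mean of this limit, so it converges in $L^1$ by Scheff\'e's lemma. As $0\le\Phi_H\le1$, the last factor in \eqref{eq:three} converges to
\begin{equation}\label{eq:last}
\left(\prod_{h=1}^{k-1}\eta_{i_h}\right)\E\Big[R^{-k}\prod_BW_B\Big].
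\end{equation}
Now write $R^{-k}=\frac1{(k-1)!}\int_0^\infty y^{k-1}e^{-yR}\,\dd y$. Tonelli's theorem, independence and \eqref{eq:branch} give
\begin{equation}\label{eq:gamma}
\E\Big[R^{-k}\prod_BW_B\Big]=\frac{\prod_B(t_B-s_B)}{(k-1)!}\int_0^\infty y^{k-1}\prod_B\frac{\psi_y(t_B)^2}{\psi_y(s_B)^2}\,\dd y .
\end{equation}
One lifespan starts at time $0$, and at each time $t_h$ one lifespan ends and two start. The remaining lifespans end at time $1$, where $\psi_y(1)=1$. Hence
\[
\prod_B\frac{\psi_y(t_B)^2}{\psi_y(s_B)^2}=\frac1{(1+y)^2}\prod_{h=1}^{k-1}\frac1{\psi_y(t_h)^2}.
\]
On substituting \eqref{eq:middle}--\eqref{eq:gamma} into \eqref{eq:three}, the lengths $t_B-s_B$ cancel and we obtain $f_T(H,\bo t)\to f(H,\bo t)$.

\medskip
\emph{Step 2: the limit has mass one.} A binary history is specified by its uncoloured sequence of splits together with, for each split, the type $i$, the offspring vector $\bm\ell$ and the colours $m,m'$ of the two new blocks. By \eqref{eq:w},
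\[
\sum_{i,\bm\ell,m,m'}\kappa(i,\bm\ell,\bo e_m+\bo e_{m'})=1 .
\]
Read backwards, an uncoloured sequence is a succession of pairwise mergers, so there are $\prod_{j=2}^k\binom j2=k!(k-1)!/2^{k-1}$ of them. Also $\int_\rho^1\psi_y(t)^{-2}\,\dd t=(1-\rho)/\psi_y(\rho)$ for $0\le\rho<1$. Since \eqref{eq:limit} is symmetric in $t_1,\dots,t_{k-1}$, it follows that
\begin{equation}\label{eq:mass}
\begin{split}
\sum_H\int_{\Sigma_{k-1}}\bo 1_{\{t_1>\rho\}}f(H,\bo t)\,\dd\bo t
&=k\int_0^\infty\frac{y^{k-1}}{(1+y)^2}\Big(\frac{1-\rho}{\psi_y(\rho)}\Big)^{k-1}\dd y\\
&=\int_0^1\Big(\frac{1-\rho}{1-\rho x}\Big)^{k-1}kx^{k-1}\,\dd x ,
\end{split}
\end{equation}
where we substituted $y=x/(1-x)$. For $\rho=0$ this equals one.

\medskip
\emph{Step 3: total variation.} Extend $f$ by zero to non-binary histories. Both $f_T$ and $f$ are then probability densities on the same space, and the total variation distance between them is $\sum_H\int(f-f_T)^+\,\dd\bo t$. The integrand is at most $f$ and tends to zero by Step 1, so the distance tends to zero. In particular, the probability of a non-binary history tends to zero. \qed

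\subsection{Proof of Theorem \ref{thm:colours}}

Fix a binary history $H$. Remove from $\Sigma_{k-1}$ the null set on which some $t_h$ equals some $\rho_l$, and fix a connected component of what remains. On this component, the set of pairs $(B,l)$ with $s_B<\rho_l<t_B$ does not change. Call these pairs \emph{cuts}, and prescribe a colour for each of them. The cuts divide the lifespans into \emph{segments}.

We enlarge the notion of embedding. For each cut $(B,l)$ we also choose an individual of the prescribed colour alive at time $\rho_lT$. The individuals chosen for $B$ must lie on one line of descent from $u_B$, which leads to $v_h$ if $B=B_h$. Every segment now has an initial individual, and each individual alive at time $T$ is assigned to the last segment whose initial individual is its ancestor or itself. Then \eqref{eq:count} holds for the event that includes the prescribed colours, with the last segment of $\{j\}$ in place of $\{j\}$.

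In the induction for \eqref{eq:mean}, a cut $(B,l)$ of colour $m$ is one further step, taken at the deterministic time $\rho_lT$. If the population grown during the preceding segment is $\bo W$, there are $W^{(m)}$ choices for the new individual. By the branching property and the lack of memory of the lifetimes, this individual starts a new tree, while the other $\bo W-\bo e_m$ individuals evolve independently of it until time $T$. So the joint density of the history, the times and the colours is given by \eqref{eq:exact} with the following changes. There is one independent pair $(\bo W,\bo Y)$ for each segment. For a segment ending at a cut of colour $m$, the vector $\bo Y$ is grown from $(\bo W-\bo e_m)^+$, and the expectation contains the additional factor $W^{(m)}$.

We repeat Step 1 with segments in place of blocks. A cut of colour $m$ adds to \eqref{eq:three} one factor $a_T\,\p(\bo W\ne\bo 0)$, for the segment that it starts, and one factor $W^{(m)}/a_T$, for the segment that it ends. These contribute an additional $\xi_m$ to \eqref{eq:middle} and an additional $\eta_m$ to \eqref{eq:last}. The lengths of the segments cancel as before. The product of the ratios of $\psi_y^2$ in \eqref{eq:gamma} is unchanged, because it telescopes over the segments of each lifespan. Thus the joint density converges to
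\[
f(H,\bo t)\prod_{\text{cuts}}\eta_m\xi_m ,
\]
where $m$ is the colour of the cut. Since $\sum_m\eta_m\xi_m=1$, this is a probability density, and the argument of Step 3 gives convergence in total variation. Finally, \eqref{eq:colours} follows from \eqref{eq:mass} with $\rho=\rho_\nu$. \qed

\end{document}
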